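\documentclass[11pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[left=2.54cm,right=2.54cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dup}{\mathrm{d}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tot}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
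\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[S-duality on lens spaces]
{Elliptic sum/integrals and S-duality on lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S-duality of the $\mathcal{N}=2$ gauge theory with group $\SU(n)$ and $2n$
flavours predicts a transformation of elliptic hypergeometric integrals,
recently established by Rains and Rosengren.
It makes a further prediction for every lens space, in which each integral
is replaced by a sum of integrals over holonomy sectors.
We prove this prediction.
Our results are
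(i) the transformation for all $n$, all lens spaces and all flavour
holonomies;
(ii) a companion to (i) in which the adjoint parameter carries a holonomy
as well;
(iii) a Weyl group symmetry for the lens space index of every conformal
special unitary quiver;
(iv) a commuting family of lens space $Q$-operators.
\end{abstract}

\maketitle

\section{Introduction}

The superconformal index of a four-dimensional gauge theory is an elliptic
hypergeometric integral, and dual theories should have equal indices.
Applying this principle to Gaiotto's S-duality \cite{Gaiotto12}, Gadde,
Rastelli, Razamat and Yan \cite{GRRY10} were led in 2010 to a conjecture
for the theory with gauge group $\SU(n)$ and $2n$ flavours.
The case $n=2$ is due to van de Bult \cite{vdB11}.
The general case was settled fifteen years later by Rains and Rosengren
\cite{RR25}, who showed that it amounts to the commutativity of
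$Q$-operators for the elliptic Ruijsenaars model.

Let $\T$ be the unit circle and, for $\abs{p},\abs{q}<1$, let
\[
\Gamma(z;p,q):=\prod_{i,j\geq 0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
After a rescaling of the integration variables their result reads as
follows.

\begin{theorem}[Rains--Rosengren]\label{Thm_RR}
Let $\abs{p},\abs{q},\abs{t}<1$, $c^2t=pq$ and
$\abs{c}<\abs{y_j}<1/\abs{c}$ for $1\leq j\leq 2n$.
For $u\in\T$ set
\[
J(u):=\int_{\T^{n-1}}
\prod_{a\neq b}\frac{\Gamma(tx_a/x_b;p,q)}{\Gamma(x_a/x_b;p,q)}
\prod_{a=1}^n\prod_{j=1}^{2n}\Gamma(cx_a/y_j;p,q)\Gamma(cy_j/x_a;p,q)
\prod_{a=1}^{n-1}\frac{\dup x_a}{2\pi\iup x_a},
\]
where $x_1\cdots x_n=u$.
Then $J(u)=J(u')$ for all $u,u'\in\T$ such that $uu'=y_1\cdots y_{2n}$.
\end{theorem}

The ordinary index belongs to the three-sphere.
In 2011 Benini, Nishioka and Yamazaki \cite{BNY12} replaced the sphere by a
lens space $S^3/\Z_r$.
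The index then becomes a sum of integrals, one for each holonomy of the
gauge field, and it detects information to which the ordinary index is
blind \cite{RW15}.
Benini et al.\ conjectured that the lens space indices of Gaiotto's
$\SU(2)$ theories are again invariant under S-duality, and hence form a
two-dimensional topological field theory.
This proposal was pursued by Alday, Bullimore and Fluder \cite{ABF13} and
by Razamat and Yamazaki \cite{RY13}, mainly through degenerate limits and
difference operators; see also \cite{MOY26}.
Lens space analogues of the elliptic beta integral and of the
transformations underlying Seiberg duality are now available
\cite{Kels15,KY18,KY26,Spiridonov18}, and an analogue of van de Bult's
transformation is given in \cite{Lens26}.
To our knowledge the analogue of Theorem~\ref{Thm_RR} has remained open for
all $n\geq 3$ and $r\geq 2$.

Our first main result is this analogue.
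Its statement requires some notation.
Fix coprime integers $r\geq 1$ and $s$.
These specify the lens space in which an $r$th root of unity $\omega$ acts
on $S^3\subset\C^2$ with eigenvalues $\omega^{-1}$ and $\omega^s$, and
every lens space is of this form.
Variables now take values in the multiplicatively written group
\[
G:=\C^{\ast}\times\Z_r.
\]
For $\bz=(z,m)\in G$ we call $m$ the label of $\bz$ and set
$\abs{\bz}:=\abs{z}$.
We identify $z\in\C^{\ast}$ with $(z,0)$, and integrate over the compact
subgroup $\T_r:=\T\times\Z_r$ by
\[
\int_{\T_r}f(\bz)\,\dup\bz:=
\sum_{m\in\Z_r}\int_{\T}f(z,m)\,\frac{\dup z}{2\pi\iup z}.
\]
For $0<\abs{p},\abs{q}<1$ let $\bp:=(p,-1)$ and $\bq:=(q,s)$.
The lens elliptic gamma function is
\begin{equation}\label{Eq_Gamma}
\Gamma(\bz):=\prod_{i,j\geq 0}
\frac{\ang{\bp^{i+1}\bq^{j+1}/\bz}}{\ang{\bp^i\bq^j\bz}},
\qquad\text{where}\quad
\ang{(z,m)}:=\begin{cases} 1-z & \text{if $m=0$}, \\
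1 & \text{otherwise}. \end{cases}
\end{equation}
Write $\bar{m}\in\{0,\dots,r-1\}$ for the residue of $m$, and define
$\epsilon:\Z_r\to\frac{1}{2r}\Z$ by
\begin{equation}\label{Eq_eps}
\epsilon(0)=0,\qquad \epsilon(m+s)-\epsilon(m)=\frac{r-1-2\bar{m}}{2r}.
\end{equation}
This is consistent because $s$ generates $\Z_r$ and the increments sum to
zero.
We write $\epsilon(\bz)$ for the value of $\epsilon$ at the label of $\bz$.

Now let $0<\abs{t}<1$, fix a root $t^{1/2r}$, and fix $\bc\in G$ such that
$\bc^2t=\bp\bq$.
(Such a $\bc$ exists since $s$ is odd when $r$ is even.)
Define
\begin{equation}\label{Eq_PhiH}
\Phi(\bz):=t^{-\epsilon(\bz)}\,\frac{\Gamma(t\bz)}{\Gamma(\bz)},\qquad
H(\bz):=t^{\epsilon(\bc\bz)}\,\Gamma(\bc\bz)\Gamma(\bc/\bz),\qquad
\Delta(\bx):=\prod_{\substack{a,b=1\\ a\neq b}}^n\Phi(\bx_a/\bx_b).
\end{equation}
For $\bu\in\T_r$ let $\T_r^n(\bu)$ be the set of $\bx\in\T_r^n$ such that
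$\bx_1\cdots\bx_n=\bu$, with measure
$\dup\bx=\dup\bx_1\cdots\dup\bx_{n-1}$.
For $\by\in G^{2n}$ such that
\begin{equation}\label{Eq_conditions}
\abs{\bc}<\abs{\by_j}<1/\abs{\bc}\quad\text{for $1\leq j\leq 2n$},
\end{equation}
set $\bY:=\by_1\cdots\by_{2n}$ and
\begin{equation}\label{Eq_J}
J(\bu;\by):=\int_{\T_r^n(\bu)}\Delta(\bx)
\prod_{a=1}^n\prod_{j=1}^{2n}H(\by_j/\bx_a)\,\dup\bx.
\end{equation}
This is a sum of $r^{n-1}$ integrals.
For $s=1$ and $0\leq m<r$ we have
\[
\Gamma(z,m)=\Gamma(p^mz;p^r,pq)\,\Gamma(q^{r-m}z;q^r,pq)
\quad\text{and}\quad \epsilon(m)=\frac{m(r-m)}{2r}.
\]
Up to a factor independent of $\bu$ and $\by$, \eqref{Eq_J} is then the lens
space index, in the sense of \cite{BNY12}, of the $\SU(n)$ theory with $2n$
flavours.
The powers of $t$ in \eqref{Eq_PhiH} are its zero-point energies.

\begin{theorem}[S-duality on lens spaces]\label{Thm_main}
Let $n$ be a positive integer and let $\by\in G^{2n}$ satisfy
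\eqref{Eq_conditions}.
Then
\[
J(\bu;\by)=J(\bu';\by)
\]
for all $\bu,\bu'\in\T_r$ such that $\bu\bu'=\bY$.
\end{theorem}

For $r=1$ this is Theorem~\ref{Thm_RR}.
There is no restriction on the labels of the $\by_j$.
In particular $\bu$ and $\bu'$ may have different labels, in which case the
two sides are sums over disjoint sets of holonomies.
In Theorem~\ref{Thm_companion} we prove a companion in which the parameter
$t$ is also given an arbitrary label.

\medskip

Theorem~\ref{Thm_main} can be applied at each vertex of a quiver.
Take a finite loopless graph on the vertices $1,\dots,g$, with $e_{ij}$
edges between $i$ and $j$.
Let $n_1,\dots,n_g$ be positive integers such that
\[
f_i:=2n_i-\sum_{j=1}^g e_{ij}n_j\geq 0\quad\text{for $1\leq i\leq g$}.
\]
Fix $\by^{(i)}\in\T_r^{f_i}$, and let $\bY_{\!i}$ be the product of its
entries.
For $\bu_1,\dots,\bu_g\in\T_r$ the lens space index of the corresponding
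conformal quiver theory is, up to a constant,
\[
Z(\bu_1,\dots,\bu_g):=\int
\prod_{i=1}^g\bigg(\Delta\big(\bx^{(i)}\big)
\prod_{a,b}H\big(\by^{(i)}_b/\bx^{(i)}_a\big)\bigg)
\prod_{i<j}\prod_{a,b}H\big(\bx^{(j)}_b/\bx^{(i)}_a\big)^{e_{ij}}\,
\dup\bx^{(1)}\cdots\dup\bx^{(g)},
\]
where $\bx^{(i)}$ ranges over $\T_r^{n_i}(\bu_i)$.

\begin{corollary}\label{Cor_quiver}
The function $Z$ is invariant under each of the reflections
\[
\bu_i\mapsto\bu_i^{-1}\,\bY_{\!i}\prod_{j=1}^g\bu_j^{e_{ij}},
\qquad 1\leq i\leq g.
\]
\end{corollary}

These are the simple reflections of the Weyl group of the graph.
When the graph is a path or a cycle they exchange neighbouring minimal
punctures on Gaiotto's curve.

Our final result is the operator form of Theorem~\ref{Thm_main}.
Let $\mathbb{S}:=\T_r^n(1)$.
For $\ba\in\T_r$ define an operator on the continuous functions on
$\mathbb{S}$ by
\[
(Q_{\ba}f)(\bx):=\int_{\mathbb{S}}K_{\ba}(\bx,\by)f(\by)\Delta(\by)\,\dup\by,
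\qquad K_{\ba}(\bx,\by):=\prod_{i,j=1}^n H(\ba\bx_i/\by_j).
\]

\begin{corollary}\label{Cor_Q}
For all $\ba,\bb\in\T_r$ we have $Q_{\ba}Q_{\bb}=Q_{\bb}Q_{\ba}$.
Assume further that $s=1$, that $q$ is the complex conjugate of $p$, and
that $t^{1/2r}$ and $\bc$ are real numbers in $(0,1)$.
Then $\Delta\geq 0$ on $\mathbb{S}$, and
$L^2(\mathbb{S},\Delta\,\dup\bx)$ has an orthonormal basis
$\{\psi_{\lambda}\}$, independent of $\ba$, such that
\begin{equation}\label{Eq_TQFT}
K_{\ba}(\bx,\by)=\sum_{\lambda}\Lambda_{\lambda}(\ba)\,
\psi_{\lambda}(\bx)\,\overline{\psi_{\lambda}(\by)}
\end{equation}
in the $L^2$ sense, for certain scalars $\Lambda_{\lambda}(\ba)$.
\end{corollary}

The kernel $K_{\ba}$ is the index of a sphere with one minimal and two
maximal punctures, and \eqref{Eq_TQFT} is the diagonal form required by the
topological field theory picture of \cite{ABF13,BNY12,RY13}.

Rains and Rosengren gave two proofs of Theorem~\ref{Thm_RR}, one based on
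elliptic Macdonald polynomials and one on known elliptic hypergeometric
integrals.
Our proof uses neither, and does not assume Theorem~\ref{Thm_RR}.
When $t$ is a suitable power of $q$, all holonomy sectors together can be
evaluated by residues.
The transformation then reduces to an identity for finite sums due to
Langer, Schlosser and Warnaar \cite{LSW09}, and an interpolation argument
recovers general $t$.
The reduction of the commutativity of $Q$-operators to such an identity is
due to Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK24}, who
treated the hyperbolic Ruijsenaars model.
Related residue expansions are used in physics for the Schur index
\cite{PP22} and for the factorisation of lens space indices \cite{NP15}.

\medskip
Section~\ref{Sec_prelim} collects the properties of $\Gamma$ and $\Phi$ that
we need, and introduces a theta function on a covering group of $G$.
Section~\ref{Sec_sums} is devoted to the identity for finite sums.
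In Section~\ref{Sec_integral} we state and prove the companion theorem and
deduce Theorem~\ref{Thm_main}.
The two corollaries are proved in Section~\ref{Sec_cor}, and
Section~\ref{Sec_open} lists some questions that we leave open.

\section{Preliminaries}\label{Sec_prelim}

\subsection{The lens elliptic gamma function}

We write $\N$ for the nonnegative integers, $\eup(\zeta):=\exp(2\pi\iup\zeta)$
and $\theta(z;p):=\prod_{i\geq 0}(1-p^iz)(1-p^{i+1}/z)$, so that
\begin{equation}\label{Eq_theta}
\theta(pz;p)=\theta(1/z;p)=-z^{-1}\theta(z;p).
\end{equation}
For $\bz=(z,m)$, the product \eqref{Eq_Gamma} gives
$\Gamma(\bz)\Gamma(\bp\bq/\bz)=1$ and
\begin{equation}\label{Eq_shift}
\vartheta(\bz):=\frac{\Gamma(\bq\bz)}{\Gamma(\bz)}
=\prod_{i\geq 0}\ang{\bp^i\bz}\ang{\bp^{i+1}/\bz}
=\theta(p^{\bar{m}}z;p^r).
\end{equation}
The function $m\mapsto\epsilon(s-1-m)$ has the same increments
\eqref{Eq_eps} as $\epsilon$, and the same sum over $\Z_r$.
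Hence it equals $\epsilon$.
Since $\bp\bq$ has label $s-1$, it follows that
\begin{equation}\label{Eq_reflect}
\Phi(\bp\bq/t\bz)=\Phi(\bz)\quad\text{and}\quad
H(\bz)=H(1/\bz)=1/\Phi(\bc\bz).
\end{equation}

\subsection{Theta functions on a covering group}

Let $\cA$ be the additive group $\C\times\Z$.
For $u\in\cA$ we write $u=(\zeta_u,m_u)$, or simply $u=(\zeta,m)$, and we
identify $\zeta\in\C$ with $(\zeta,0)$.
The sum of the entries of a tuple $v$ over $\cA$ is denoted by $\tot{v}$.
Define the homomorphism
\[
E:\cA\to G,\qquad E(\zeta,m):=\big(\eup(\zeta),m\bmod r\big).
\]
Choose $\sigma,\eta,\tau\in\C$ such that $p=\eup(\sigma)$, $q=\eup(\eta)$
and $t^{1/2r}=\eup(\tau/2r)$, and set
\[
\rho:=(\sigma,-1),\qquad\delta:=(\eta,s),
\]
so that $E(\rho)=\bp$ and $E(\delta)=\bq$.
We use two normalisations of the same theta function,
\begin{equation}\label{Eq_bracket}
[u]:=\eup\bigg(\frac{(2m-r)\zeta+m(m-r)\sigma}{2r}\bigg)\,
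\theta\big(p^m\eup(\zeta);p^r\big),\qquad
\{u\}:=\eup(\zeta/2r)\,[u].
\end{equation}
Their zeros are simple and occur exactly when $E(u)\in\bp^{\Z}$.
Substitution in \eqref{Eq_bracket} and use of \eqref{Eq_theta} give
\begin{subequations}\label{Eq_periods}
\begin{gather}
[-u]=-[u],\qquad \{\rho-u\}=-\{u\},\qquad
\{u+\rho\}=\eup(-\zeta/r)\,\{u\}, \label{Eq_periods-a}\\
\{u+(0,r)\}=-\{u\},\qquad
\{u+(1,0)\}=-\eup\big((2m+1)/2r\big)\,\{u\}. \label{Eq_periods-b}
\end{gather}
\end{subequations}
In particular, by \eqref{Eq_shift},
\begin{equation}\label{Eq_brace-theta}
\{u\}=(-1)^{(m-\bar{m})/r}\,
\eup\bigg(\frac{(2\bar{m}-r+1)\zeta+\bar{m}(\bar{m}-r)\sigma}{2r}\bigg)\,
\vartheta\big(E(u)\big).
\end{equation}
For $k\in\N$ the corresponding shifted factorials are
\[
[u]_k:=\prod_{i=0}^{k-1}[u+i\delta]\quad\text{and}\quad
\{u\}_k:=\prod_{i=0}^{k-1}\{u+i\delta\}.
\]

The next lemma explains the choice of exponents \eqref{Eq_eps}.

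\begin{lemma}\label{Lem_Phi}
We have
\begin{equation}\label{Eq_Phi-shift}
\frac{\Phi(E(u+\delta))}{\Phi(E(u))}=\frac{\{u+\tau\}}{\{u\}}.
\end{equation}
If $\tau=K\eta$, where $K$ is a positive multiple of $2r$, then
$\Phi(E(u))=C\,\{u\}_K$ for a nonzero constant $C$ which is independent of
both $\zeta$ and $m$.
\end{lemma}

\begin{proof}
Let $\bz=E(u)$.
By \eqref{Eq_eps} and \eqref{Eq_shift}, the left-hand side of
\eqref{Eq_Phi-shift} is
$t^{(2\bar{m}-r+1)/2r}\vartheta(t\bz)/\vartheta(\bz)$.
By \eqref{Eq_brace-theta} so is the right-hand side.

Now let $\tau=K\eta$.
Then $t=\bq^K$ in $G$, so that
$\Phi(\bz)=t^{-\epsilon(m)}\prod_{i=0}^{K-1}\vartheta(\bq^i\bz)$.
For $0\leq i<K$ the labels $m+si$ take each value in $\Z_r$ equally often,
and $\sum_{j=0}^{r-1}(2j-r+1)=0$.
Hence, by \eqref{Eq_brace-theta}, the ratio $\Phi(E(u))/\{u\}_K$ is a
nonzero number $C(m)$ independent of $\zeta$.
Since $K$ is even, \eqref{Eq_periods-b} gives $C(m+r)=C(m)$.
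Since $K\delta=\tau+(0,Ks)$ and $2r$ divides $K$, it also gives
\[
\frac{\{u+\delta\}_K}{\{u\}_K}=\frac{\{u+K\delta\}}{\{u\}}
=\frac{\{u+\tau\}}{\{u\}}.
\]
Comparison with \eqref{Eq_Phi-shift} shows that $C(m+s)=C(m)$.
As $r$ and $s$ are coprime, $C(m)$ is constant.
\end{proof}

\subsection{A label for the parameter $t$}

Fix $\ell\in\N$, and define
\begin{equation}\label{Eq_Phil}
\Phi_{\ell}(u):=\{u\}_{\ell}\,\Phi\big(E(u+\ell\delta)\big),\qquad
\bt:=t\bq^{\ell},\qquad h:=\rho+(1-\ell)\delta-\tau,\qquad \bh:=E(h).
\end{equation}
Thus $\bh\bt=\bp\bq$, and the label $s\ell$ of $\bt$ can be any element of
$\Z_r$.
By \eqref{Eq_shift} and \eqref{Eq_brace-theta}, with $\bz=E(u)$,
\begin{equation}\label{Eq_Phil-product}
\Phi_{\ell}(u)=M(u)\,\frac{\Gamma(\bt\bz)}{\Gamma(\bz)}
=M(u)\prod_{i,j\geq 0}
\frac{\ang{\bp^i\bq^j\bz}\ang{\bp^i\bq^j\bh/\bz}}
{\ang{\bp^i\bq^j\bt\bz}\ang{\bp^i\bq^j\bt\bh/\bz}}.
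\end{equation}
Here $M(u)=\pm\eup(L)$, where $L$ is a linear form in
$\zeta,\sigma,\eta,\tau$ with coefficients in $\frac{1}{2r}\Z$.
For fixed $r,s,\ell$, the sign and the coefficients depend only on $m$.

\begin{lemma}\label{Lem_Phil}
We have $\Phi_{\ell}(h-u)=\Phi_{\ell}(u+(0,r))=(-1)^{\ell}\Phi_{\ell}(u)$
and
\begin{equation}\label{Eq_monodromy}
\frac{\Phi_{\ell}(u+(1,0))}{\Phi_{\ell}(u)}
=\frac{\{u+(1,0)\}_{\ell}}{\{u\}_{\ell}}
=(-1)^{\ell}\,\eup\bigg(\frac{\ell(2m-m_h)}{2r}\bigg).
\end{equation}
\end{lemma}

\begin{proof}
The two quasi-periodicities follow from \eqref{Eq_periods-b} and
$m_h=(1-\ell)s-1$.
By \eqref{Eq_periods-a} we have
$\{h-u\}_{\ell}=(-1)^{\ell}\{u+\tau\}_{\ell}$, and by \eqref{Eq_reflect} we
have $\Phi(E(h-u+\ell\delta))=\Phi(E(u))$.
Finally, $\{u+\tau\}_{\ell}\,\Phi(E(u))=\Phi_{\ell}(u)$ by $\ell$
applications of \eqref{Eq_Phi-shift}.
\end{proof}

\section{A transformation of finite sums}\label{Sec_sums}

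\subsection{The Langer--Schlosser--Warnaar identity}

In this subsection $q,t$ and the entries of $x=(x_1,\dots,x_n)$ and
$y=(y_1,\dots,y_n)$ are generic complex numbers.
Let $\phi(z):=\theta(tz;p)/\theta(z;p)$.
For $d\in\N$ define
\begin{equation}\label{Eq_F}
F_d(x;y):=\sum_{\substack{\mu\in\N^n\\ \abs{\mu}=d}}\;
\prod_{a,b=1}^n\prod_{i=0}^{\mu_a-1}
\frac{\phi(q^{i-\mu_b}x_a/x_b)}{\phi(q^ix_ay_b)},
\end{equation}
where $\abs{\mu}:=\mu_1+\dots+\mu_n$.

\begin{proposition}\label{Prop_LSW}
For all $d\in\N$ we have $F_d(x;y)=F_d(y;x)$.
\end{proposition}

This is a form of a transformation of Langer, Schlosser and Warnaar
\cite{LSW09}; see also \cite{HLNR22}.
To spare the reader a translation between conventions we include a proof.
It follows the induction on residues of Belousov et al.\ \cite{BDKK24}.

\begin{proof}
For a finite integer combination of monomials $A=\sum_w c_w w$, set
$\phi[A]:=\prod_w\phi(w)^{c_w}$ and $A^{\ast}:=\sum_w c_ww^{-1}$.
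By \eqref{Eq_theta}, $\phi(pz)=\phi(z)/t$ and $\phi(z)\phi(1/tz)=t$.
Therefore
\begin{equation}\label{Eq_phi-reflect}
\phi[A+A^{\ast}/t]=1\quad\text{if $\textstyle\sum_w c_w=0$}.
\end{equation}
Let $X:=\sum_a x_a$, $Y:=\sum_a y_a$, $Z:=\sum_a q^{\mu_a}x_a$ and
$V:=(X-Z)/(1-q)$.
The summand of \eqref{Eq_F} is then $\phi[T_{\mu}(x;y)]$, where
\[
T_{\mu}(x;y):=V(Z^{\ast}-Y).
\]

We use induction on $d$, the case $d=0$ being trivial.
Regard $D:=F_d(x;y)-F_d(y;x)$ as a function of $x_1\in\C^{\ast}$.
Every term is multiplied by $t^d$ under $x_1\mapsto px_1$.
Since $t^d\notin p^{\Z}$, a Laurent expansion shows that $D=0$ once we know
that $D$ has no poles.
The poles of the individual terms are simple.
Modulo $p^{\Z}$ they lie at $x_1=q^jx_b$ with $j\in\Z$ and $b\geq 2$, and at
$x_1=q^{1-j}/ty_b$ with $1\leq j\leq d$.
By symmetry we may take $b=2$ in the first case and $b=1$ in the second.

A pole at $x_1=q^jx_2$ occurs only in $F_d(x;y)$.
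With $z:=q^{-j}x_1/x_2$, the term indexed by $\mu$ contains $\phi(z)$ if
$0\leq\mu_2-j<\mu_1$, contains $\phi(1/z)$ if $0\leq\mu_1+j<\mu_2$, and is
regular otherwise.
The two conditions are mutually exclusive, and they are interchanged by the
involution $(\mu_1,\mu_2)\mapsto(\mu_2-j,\mu_1+j)$.
At $z=1$ this involution preserves $Z$, and hence $T_{\mu}(x;y)$.
Since $\phi(z)$ and $\phi(1/z)$ have opposite residues at $z=1$, the poles
cancel in pairs.

A pole at $x_1=q^{1-j}/ty_1$ occurs in the terms with $\mu_1\geq j$.
Let $x',y',\mu'$ be obtained from $x,y,\mu$ by replacing the first entries
by $q^jx_1$, $q^jy_1$ and $\mu_1-j$, and define $X',Y',Z',V'$ accordingly.
With $S:=x_1(1-q^j)/(1-q)$ we have $V=S+V'$ and $Z=Z'=X'-(1-q)V'$.
Hence
\[
T_{\mu}(x;y)-T_{\mu'}(x';y')=S\big((X')^{\ast}-Y\big)+A+(q^j-1)y_1V',
\qquad A:=q^{-1}(1-q^j)x_1(V')^{\ast}.
\]
At the pole $(q^j-1)y_1V'=A^{\ast}/t$, so that by \eqref{Eq_phi-reflect} the
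last two terms do not contribute.
Summing over $\mu'$ gives
\begin{equation}\label{Eq_res}
\Res F_d(x;y)=F_{d-j}(x';y')\,\phi[B]\,
\Res\phi\bigg[\frac{1-q^j}{1-q}\,\big(q^{-j}-x_1y_1\big)\bigg],
\qquad B:=S\sum_{b=2}^n\Big(\frac{1}{x_b}-y_b\Big).
\end{equation}
The residue of $F_d(y;x)$ is given by the same formula with $x$ and $y$
interchanged.
This interchange fixes the first factor on the right of \eqref{Eq_res} by
the induction hypothesis, and visibly fixes the third.
At the pole it sends $B$ to $-B^{\ast}/t$, so by \eqref{Eq_phi-reflect} it
also fixes the second.
Thus $D$ has no poles.
\end{proof}

\subsection{Lifting to the covering group}

For $u,u'\in\cA^n$ and $\kappa\in\cA$ define
\begin{equation}\label{Eq_S}
S_d(u;u'):=\sum_{\substack{\mu\in\N^n\\ \abs{\mu}=d}}\;\prod_{a,b=1}^n
\frac{[u_a-u_b-\mu_b\delta+\kappa]_{\mu_a}}{[u_a-u_b-\mu_b\delta]_{\mu_a}}\,
\frac{[u_a+u'_b+\delta-\kappa]_{\mu_a}}{[u_a+u'_b+\delta]_{\mu_a}}.
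\end{equation}
This is symmetric in the entries of $u$ and in those of $u'$.
It is unchanged if a fixed element is added to all $u_a$ and subtracted from
all $u'_b$.

\begin{corollary}\label{Cor_S}
We have $S_d(u;u')=S_d(u';u)$ whenever no denominator vanishes.
\end{corollary}

\begin{proof}
Let $\iota:\cA\to\C^{\ast}$ be the homomorphism
$\iota(\zeta,m):=p^m\eup(\zeta)$.
The exponent in \eqref{Eq_bracket} is a polynomial of degree two in
$(\zeta,m)$.
Hence there are a constant $C\neq 0$ and an additive map $L:\cA\to\C$ such
that
\[
\frac{[w+\kappa]}{[w]}=C\,\eup\big(L(w)\big)\,
\frac{\theta(\iota(\kappa)\iota(w);p^r)}{\theta(\iota(w);p^r)}
\quad\text{for all $w\in\cA$}.
\]
The summand of \eqref{Eq_S} is the product, over $1\leq a,b\leq n$ and
$0\leq i<\mu_a$, of
\[
\frac{[w+\kappa][w']}{[w][w'+\kappa]},\qquad\text{where}\quad
w=u_a-u_b+(i-\mu_b)\delta,\quad w'=u_a+u'_b+(i+1)\delta-\kappa.
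\]
The sum of the differences $w-w'$ is
\[
d\big(n\kappa-(d+n)\delta-\tot{u}-\tot{u'}\big),
\]
which is independent of $\mu$ and symmetric in $u$ and $u'$.
Up to a factor with this same symmetry, $S_d(u;u')$ is therefore
$F_d(x;\lambda y)$, where $(p,q,t)\mapsto(p^r,\iota(\delta),\iota(\kappa))$,
$x_a=\iota(u_a)$, $y_b=\iota(u'_b)$ and $\lambda=\iota(\delta-\kappa)$.
By Proposition~\ref{Prop_LSW} and continuity,
$F_d(x;\lambda y)=F_d(\lambda y;x)=F_d(y;\lambda x)$.
\end{proof}

\section{The sum/integral transformation}\label{Sec_integral}

\subsection{A companion to Theorem~\ref{Thm_main}}

We keep the notation \eqref{Eq_Phil}.
Let $v\in\cA^{2n}$, and assume throughout this section that
\begin{equation}\label{Eq_conditions-l}
\abs{p},\abs{q},\abs{\bt}<1\quad\text{and}\quad
\abs{\bh}<\abs{E(v_j)}<1\quad\text{for $1\leq j\leq 2n$}.
\end{equation}
Set $\Sigma:=\tot{v}-nh$ and, for $\xi\in\cA^n$,
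\[
P(\xi;v):=\frac{\prod_{a\neq b}\Phi_{\ell}(\xi_a-\xi_b)}
{\prod_{a=1}^n\prod_{j=1}^{2n}\Phi_{\ell}(v_j-\xi_a)}.
\]
By \eqref{Eq_Phil-product} this has no poles on $(\R\times\Z)^n$.
For $U\in\R\times\Z$ define
\[
J_{\ell}(U;v):=\sum_{m_1,\dots,m_{n-1}=0}^{r-1}\int_{[0,1]^{n-1}}
P(\xi;v)\,\dup\zeta_1\cdots\dup\zeta_{n-1},
\]
where $\xi_a=(\zeta_a,m_a)$ and $\xi_n$ is fixed by $\tot{\xi}=U$.

\begin{theorem}\label{Thm_companion}
Let $n\geq 1$ and $\ell\geq 0$, and assume \eqref{Eq_conditions-l}.
Then
\[
J_{\ell}(U;v)=J_{\ell}(U';v)
\]
for all $U,U'\in\R\times\Z$ such that $U+U'=\Sigma$.
\end{theorem}

Take $\ell=0$, and choose the $v_j$ such that $E(v_j)=\bc\by_j$.
Then $\bh=\bc^2$ and $E(\Sigma)=\bY$, and \eqref{Eq_conditions-l} becomes
\eqref{Eq_conditions}.
By \eqref{Eq_reflect}, $J_0(U;v)=J(E(U);\by)$.
Theorem~\ref{Thm_main} is therefore the case $\ell=0$ of
Theorem~\ref{Thm_companion}.

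We will prove Theorem~\ref{Thm_companion} by comparing Fourier coefficients.
For $\ell>0$ the function $P$ need not descend to $G^n$, so we first
multiply it by
\[
\Psi(U):=\{w+U\}_{\ell}\,\{w+\Sigma-U\}_{\ell},\qquad U=\tot{\xi},
\]
where $w\in\cA$ is arbitrary.
By Lemma~\ref{Lem_Phil} and \eqref{Eq_periods-b}, both $P$ and $\Psi$ are
invariant under $\xi_a\mapsto\xi_a+(0,r)$.
By \eqref{Eq_monodromy}, the shift $\xi_a\mapsto\xi_a+(1,0)$ multiplies $P$
by $\eup(\ell(m_{\Sigma}-2m_U)/r)$ and $\Psi$ by the reciprocal of this.
Hence $\Psi P$ is a function of $\bx=(E(\xi_1),\dots,E(\xi_n))$.

By a character we mean a function $\chi(z,m)=z^b\omega^m$ on $G$, where
$b\in\Z$ and $\omega^r=1$.
Their restrictions are all the characters of $\T_r$.
Define
\[
I(\chi;v,w):=\int_{\T_r^n}\chi(\bx_1\cdots\bx_n)\,
\Psi(\tot{\xi})\,P(\xi;v)\,\dup\bx_1\cdots\dup\bx_n.
\]
We also introduce the dual parameters
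\[
v_j^{\vee}:=h-v_j\quad\text{and}\quad w^{\vee}:=w+\Sigma.
\]
These again satisfy \eqref{Eq_conditions-l}, and the corresponding versions
of $\Sigma$ and $\Psi$ are
\begin{equation}\label{Eq_dual}
\Sigma^{\vee}=-\Sigma\quad\text{and}\quad
\Psi^{\vee}(U)=\Psi(-U)=\Psi(U+\Sigma).
\end{equation}

\begin{proposition}\label{Prop_Fourier}
For every character $\chi$,
\begin{equation}\label{Eq_Fourier}
I(\chi;v,w)=\chi\big(E(\Sigma)\big)\,I(\chi;v^{\vee},w^{\vee}).
\end{equation}
\end{proposition}

Note that the proposition does not require $\Sigma\in\R\times\Z$.

\subsection{Evaluation at $\bt=\bq^k$}

In this subsection $N$ is a positive integer and
\begin{equation}\label{Eq_special}
\tau=2rN\eta,\qquad k:=\ell+2rN,\qquad \kappa:=k\delta.
\end{equation}
By Lemma~\ref{Lem_Phi} and \eqref{Eq_Phil} we then have
\begin{equation}\label{Eq_special-Phi}
\Phi_{\ell}(u)=C\,\{u\}_k\quad\text{and}\quad
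\zeta_h=\sigma+(1-k)\eta.
\end{equation}
For $u=(\zeta,m)$ define
\[
\Theta(u):=\eup\Big(\frac{kn\zeta}{2r}\Big)
\sum_{j\geq 0}\binom{n+j-1}{j}\,\chi(\bp)^j\,p^{2Nj^2}\,\eup(2Nj\zeta),
\]
which converges for all $\zeta$.
For $A\subseteq\{1,\dots,2n\}$ let $v_A:=(v_a)_{a\in A}$.

\begin{proposition}\label{Prop_eval}
Assume \eqref{Eq_conditions-l} and \eqref{Eq_special}, and let
$\sigma,\zeta_{v_1},\dots,\zeta_{v_{2n}}$ be generic.
Then
\begin{equation}\label{Eq_eval}
I(\chi;v,w)=C_0\sum_{(A,B)}\sum_{d=0}^{n(k-1)}
\chi\big(E(U)\big)\,\Psi(U)\,\Theta(2U-\Sigma)\,
\frac{S_d(v_A;-v_B)}{\prod_{a\in A}\prod_{b\in B}[v_b-v_a]_k}.
\end{equation}
Here $(A,B)$ runs over the ordered pairs of complementary $n$-subsets of
$\{1,\dots,2n\}$, $U:=\tot{v_A}+d\delta$, and $C_0$ is independent of $v$,
$w$ and $\chi$.
\end{proposition}

\begin{proof}
Let $f(\bx)$ be the integrand of $I(\chi;v,w)$.
By \eqref{Eq_special-Phi} its only poles are simple poles along
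$\bx_a\in\bp^{\Z}\mathscr{P}$, where
\[
\mathscr{P}:=\{E(v_j+i\delta):1\leq j\leq 2n,\ 0\leq i<k\}.
\]
Since $\abs{\bh}=\abs{p}\abs{q}^{1-k}$, the conditions
\eqref{Eq_conditions-l} place $\mathscr{P}$ in the region
$\abs{p}<\abs{\bz}<1$.

We first determine the effect of $\xi_a\mapsto\xi_a+\rho$, that is, of
$\bx_a\mapsto\bp\bx_a$.
This shift changes the label of $\bx_a$, and so links the different holonomy
sectors.
Let $\beta:=(k-1)\eta/2$.
By \eqref{Eq_periods-a},
\[
\{u+\rho\}_k=\eup\big({-}k(\zeta+\beta)/r\big)\{u\}_k,\qquad
\{u-\rho\}_k=\eup\big(k(\zeta-\sigma+\beta)/r\big)\{u\}_k.
\]
Hence $P$ is multiplied by $\eup(k\gamma/r)$, where, with $U=\tot{\xi}$,
\[
\gamma=-\sum_{b\neq a}\big(2\zeta_a-2\zeta_b+\sigma\big)
-\sum_{j=1}^{2n}\big(\zeta_{v_j}-\zeta_a-\sigma+\beta\big)
=\sigma+2\zeta_U-\zeta_{\Sigma}.
\]
In the same way $\Psi$ is multiplied by $\eup(-\ell\gamma/r)$.
Thus $f$ is multiplied by $\chi(\bp)(pW)^{2N}$, where
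$W:=\eup(2\zeta_U-\zeta_{\Sigma})$.
Since the shift sends $W$ to $p^2W$, iteration gives
\begin{equation}\label{Eq_quasi}
f(\bp^{\nu_1}\bx_1,\dots,\bp^{\nu_n}\bx_n)
=\chi(\bp)^{\abs{\nu}}\,p^{2N\abs{\nu}^2}\,W^{2N\abs{\nu}}f(\bx)
\quad\text{for $\nu\in\N^n$}.
\end{equation}

Let $\mathscr{C}$ be the union of small positively oriented circles around
the points of $\mathscr{P}$.
For every $L\geq 1$ the cycle $\T_r$ is homologous in
$G\setminus\bp^{\Z}\mathscr{P}$ to
\[
\mathscr{C}+\bp\,\mathscr{C}+\dots+\bp^{L-1}\mathscr{C}+\bp^L\T_r.
\]
Make this replacement in each of the $n$ variables, and expand.
By \eqref{Eq_quasi}, the terms that contain a factor $\bp^L\T_r$ have a
total contribution which tends to zero as $L\to\infty$.
There are $\binom{n+j-1}{j}$ vectors $\nu\in\N^n$ with $\abs{\nu}=j$, so that
\[
I(\chi;v,w)=\int_{\mathscr{C}^n}f(\bx)
\sum_{j\geq 0}\binom{n+j-1}{j}\chi(\bp)^jp^{2Nj^2}W^{2Nj}\,
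\dup\bx_1\cdots\dup\bx_n.
\]
Now $\{u\}_k$ is a constant multiple of $\eup(k\zeta/2r)[u]_k$.
Inserting this into $P$ gives
\begin{equation}\label{Eq_small-circles}
I(\chi;v,w)=C_1\int_{\mathscr{C}^n}
\chi\big(E(U)\big)\Psi(U)\,\Theta(2U-\Sigma)\,
\frac{\prod_{a\neq b}[\xi_a-\xi_b]_k}{\prod_{a,j}[v_j-\xi_a]_k}\,
\dup\bx_1\cdots\dup\bx_n,
\end{equation}
where $C_1$ is independent of $v$, $w$ and $\chi$.

It remains to take residues.
If $\xi_a=v_j+i\delta$ and $\xi_b=v_j+i'\delta$ with $a\neq b$ and
$0\leq i\leq i'<k$, then $[\xi_a-\xi_b]_k=0$.
Hence the $n$ variables must use $n$ different indices $j$, which form a set
$A$ with complement $B$.
At the cost of a factor $n!$ we may index the variables by $A$ and take the
residue at $\xi_a=v_a+\mu_a\delta$, where $0\leq\mu_a<k$.
At this point $U=\tot{v_A}+\abs{\mu}\delta$.
Up to a constant which is independent of $v$, $A$ and $\mu$, the residue of
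the fraction in \eqref{Eq_small-circles} is
\begin{equation}\label{Eq_residue}
\prod_{a\in A}\frac{[\delta]_{k-1}}
{[-\mu_a\delta]_{\mu_a}[\delta]_{k-1-\mu_a}}
\prod_{\substack{a,b\in A\\ a\neq b}}
\frac{[v_a-v_b+(\mu_a-\mu_b)\delta]_k}{[v_a-v_b-\mu_b\delta]_k}
\prod_{a\in A}\prod_{b\in B}\frac{1}{[v_b-v_a-\mu_a\delta]_k}.
\end{equation}
By $[u+i\delta]_k/[u]_k=[u+\kappa]_i/[u]_i$ and
$[\delta]_{k-1}=[\delta]_{k-1-i}[\kappa-i\delta]_i$, the first two products
combine to
\[
\prod_{a,b\in A}
\frac{[v_a-v_b-\mu_b\delta+\kappa]_{\mu_a}}{[v_a-v_b-\mu_b\delta]_{\mu_a}}.
\]
By the first of these identities and $[-u]=-[u]$,
\[
\frac{1}{[v_b-v_a-\mu_a\delta]_k}=\frac{1}{[v_b-v_a]_k}\,
\frac{[v_a-v_b+\delta-\kappa]_{\mu_a}}{[v_a-v_b+\delta]_{\mu_a}}.
\]
So \eqref{Eq_residue} is the summand of $S_{\abs{\mu}}(v_A;-v_B)$ divided by
$\prod_{a\in A,\,b\in B}[v_b-v_a]_k$.
Finally, the terms of \eqref{Eq_S} with some $\mu_a\geq k$ vanish, because
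their numerators contain $[\kappa-\mu_a\delta]_{\mu_a}=0$, while the
denominators are nonzero by genericity.
Collecting the terms with $\abs{\mu}=d$ gives \eqref{Eq_eval}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_Fourier}}

First assume \eqref{Eq_special}.
By continuity we may take the parameters to be generic, and apply
Proposition~\ref{Prop_eval} to both sides of \eqref{Eq_Fourier}.
We compare the term $(A,B,d)$ of $I(\chi;v,w)$ with the term $(B,A,d)$ of
$I(\chi;v^{\vee},w^{\vee})$.
In the latter, $U$ is replaced by
\[
U^{\vee}=nh-\tot{v_B}+d\delta=U-\Sigma.
\]
By \eqref{Eq_dual}, $\Psi^{\vee}(U^{\vee})=\Psi(U)$ and
$2U^{\vee}-\Sigma^{\vee}=2U-\Sigma$.
The denominators agree since $v_a^{\vee}-v_b^{\vee}=v_b-v_a$.
By Corollary~\ref{Cor_S},
\[
S_d\big(v_B^{\vee};-v_A^{\vee}\big)=S_d(-v_B;v_A)=S_d(v_A;-v_B).
\]
As $\chi(E(U))=\chi(E(\Sigma))\chi(E(U^{\vee}))$, this proves
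\eqref{Eq_Fourier} under the assumption \eqref{Eq_special}.

For the general case fix $\eta$, $h$, $v$, $w$ and $\chi$.
Let $\tau$ vary, and let $\sigma$ vary with it according to
\[
\sigma=\tau+\zeta_h+(\ell-1)\eta,
\]
as required by \eqref{Eq_Phil}.
Then $\Sigma$, $v^{\vee}$ and $w^{\vee}$ remain fixed.
Put $T:=\eup(\tau/2r)$.
We have $t=T^{2r}$, and $\eup(\sigma/2r)$ is a constant multiple of $T$.
The conditions $\abs{p},\abs{\bt}<1$ define a disc $\mathbb{D}$ in the
$T$-plane centred at the origin.

Consider the infinite product in \eqref{Eq_Phil-product} for
$T\in\mathbb{D}$, including $T=0$.
It converges locally uniformly.
Its denominator has no zeros when $\abs{\bz}=1$, and its numerator has no
zeros when $\abs{\bh}<\abs{\bz}<1$.
For fixed $m$, the factor $M(u)$ is an integer power of $T$ times a nonzero
function independent of $T$.
By \eqref{Eq_brace-theta}, $\Psi$ is likewise an integer power of $T$ times a
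function holomorphic on $\mathbb{D}$.
There are only finitely many labels to sum over.
Hence both sides of \eqref{Eq_Fourier} are holomorphic functions of $T$ on
$\mathbb{D}\setminus\{0\}$, with at worst a pole at the origin.

We have shown that the two sides agree at the points $T=q^N$, $N\geq 1$.
These lie in $\mathbb{D}$ and accumulate at the origin.
The two sides therefore agree on all of $\mathbb{D}\setminus\{0\}$.
\qed

\subsection{Proof of Theorem~\ref{Thm_companion}}

By the reflection formula in Lemma~\ref{Lem_Phil}, which is used $2n^2$
times, $P(-\xi;v^{\vee})=P(\xi;v)$.
Together with \eqref{Eq_dual} this shows that
$I(\chi;v^{\vee},w^{\vee})=I(\chi^{-1};v,w)$.
Proposition~\ref{Prop_Fourier} thus states that
\begin{equation}\label{Eq_Fourier-2}
I(\chi;v,w)=\chi\big(E(\Sigma)\big)\,I(\chi^{-1};v,w).
\end{equation}
Since $\Psi P$ descends to $G^n$, there is a continuous function $j$ on
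$\T_r$ such that $j(E(U))=\Psi(U)J_{\ell}(U;v)$, and
\[
I(\chi;v,w)=\int_{\T_r}\chi(\bu)j(\bu)\,\dup\bu.
\]
Under the hypothesis of the theorem, $E(\Sigma)\in\T_r$.
Then \eqref{Eq_Fourier-2} says that $j(\bu)$ and $j(E(\Sigma)/\bu)$ have the
same Fourier coefficients.
Hence they are equal, that is,
\[
\Psi(U)J_{\ell}(U;v)=\Psi(U')J_{\ell}(U';v).
\]
Finally, $\Psi(U)=\Psi(U')$, and this is nonzero for a suitable choice of
$w$.
\qed

\section{Quivers and $Q$-operators}\label{Sec_cor}

\subsection{Proof of Corollary~\ref{Cor_quiver}}

Fix $i$, and integrate over $\bx^{(i)}$ first.
Since $H(\bz)=H(1/\bz)$, this inner integral is $J(\bu_i;\by)$ with $n=n_i$.
Here $\by$ consists of $\by^{(i)}$ and of $e_{ij}$ copies of $\bx^{(j)}$ for
each $j$.
It has $2n_i$ entries, and their product is
$\bY_{\!i}\prod_j\bu_j^{e_{ij}}$, which does not depend on the remaining
integration variables.
Now apply Theorem~\ref{Thm_main}.
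\qed

\subsection{Proof of Corollary~\ref{Cor_Q}}

The kernel of $Q_{\ba}Q_{\bb}$ is
\[
\int_{\mathbb{S}}\prod_{i,j=1}^n H(\ba\bx_i/\bz_j)H(\bb\bz_j/\by_i)\,
\Delta(\bz)\,\dup\bz
=J\big(\ba^{-n};\bx_1,\dots,\bx_n,\by_1/\ba\bb,\dots,\by_n/\ba\bb\big),
\]
as follows from the substitution $\bz_j\mapsto\ba\bz_j$.
For $\bx,\by\in\mathbb{S}$ the product of the $2n$ parameters on the right
is $(\ba\bb)^{-n}$.
By Theorem~\ref{Thm_main} we may replace $\ba^{-n}$ by $\bb^{-n}$, which
gives the kernel of $Q_{\bb}Q_{\ba}$.

Now make the further assumptions of the corollary.
Let $\bz\mapsto\bz^{\dagger}$ be the automorphism of $G$ that conjugates the
first coordinate and negates the label.
It interchanges $\bp$ and $\bq$, fixes $t$ and $\bc$, and acts on $\T_r$ as
inversion.
Since $s=1$, it also preserves $\epsilon$.
Hence $\overline{\Phi(\bz)}=\Phi(\bz^{\dagger})$.
It follows that
$\Delta(\bx)=\prod_{a<b}\abs{\Phi(\bx_a/\bx_b)}^2$ on $\mathbb{S}$ and, by
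\eqref{Eq_reflect}, that $H$ is real on $\T_r$.
Therefore $\overline{K_{\ba}(\by,\bx)}=K_{1/\ba}(\bx,\by)$.
The $Q_{\ba}$ thus extend to a commuting family of Hilbert--Schmidt
operators on $L^2(\mathbb{S},\Delta\,\dup\bx)$ which is closed under taking
adjoints.
Such a family has an orthonormal basis of joint eigenfunctions, and
\eqref{Eq_TQFT} is the expansion of the kernel in this basis.
\qed

\section{Open problems}\label{Sec_open}

We end with two questions which our method does not answer.

\subsection{Other spherical space forms}

S-duality should hold on $S^3/\Pi$ for every finite group
$\Pi\subset\mathrm{U}(2)$ that acts freely.
When $\Pi$ is nonabelian the index has only one nome.
The interpolation in Section~\ref{Sec_integral} lets $p$ tend to zero while
$q$ stays fixed, and we do not have a substitute for this step.

\subsection{The eigenfunctions $\psi_{\lambda}$}

Corollary~\ref{Cor_Q} gives the existence of the $\psi_{\lambda}$ but says
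nothing about their form.
One expects the symmetric ones to diagonalise the difference operators of
\cite{MOY26,RY13}.
It would be interesting to prove this, and to decide whether the joint
spectrum of the $Q_{\ba}$ on symmetric functions is simple.
This would be a first step towards extending Corollary~\ref{Cor_quiver} to
those of Gaiotto's theories that are not given by quivers.

\end{document}
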